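\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[left=1.4in,top=1.0in,right=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{exa}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{deff}[theorem]{Definition}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbeta}{\widetilde{\beta}}
\newcommand{\ggamma}{\widetilde{\gamma}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{\textsf{volumes of matroid polytopes, one pyramid at a time.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ardila, Benedetti, and Doker decomposed the polytope of a matroid into a signed
Minkowski sum of simplices, and computed its volume from the beta invariants of
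the contractions of the matroid. We give a short proof of both results from
first principles. We cut the polytope into pyramids from one vertex, and show
that the terms of the volume formula fall into groups, one for each pyramid.
The proof uses no mixed volumes, no algebraic geometry, and no marriage
theorem. It works for every generalized permutohedron, so it also yields their
formulas for independent set polytopes and truncation flag matroid polytopes.
\end{abstract}

\section{\textsf{introduction.}}

The bases of a matroid $M$ are the vertices of a polytope $P_M$, through which
matroids enter optimization and algebraic geometry. The volume of this polytope
is one of its basic invariants. For instance, when $M$ is connected and
realizable over $\mathbb{C}$, it determines the degree of a torus orbit closure
in a Grassmannian.

Ardila, Benedetti, and Doker \cite{ABD} showed that $P_M$ is a signed Minkowski
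sum of simplices whose coefficients are signed beta invariants, and that its
volume is a sum of products of these coefficients. We reprove their results in
Theorems \ref{th:sum} and \ref{th:volume}. The idea comes from graphs: a
spanning tree falls into two smaller trees when its last edge is removed. We
show that the tuples of sets indexing the volume formula also fall into two
pieces, in exactly one way. The resulting recursion is the one obtained by
cutting the polytope into pyramids, and an induction finishes the proof.

The original proof extends Minkowski's theorem on mixed volumes to signed sums,
and then invokes a formula of Postnikov \cite[Corollary 9.4]{Po}, which was
derived from Bernstein's theorem on polynomial systems. Postnikov's formula has
since been reproved, and generalized, by Backman, Eur, and Simpson \cite{BES},
Dastidar and Ross \cite{DR}, Eur and Larson \cite{EL}, and Larson \cite{La}.
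These authors compute intersection numbers in Chow rings. Larson's computation
is elementary, but a further theorem is needed to read such numbers as volumes.
One can also avoid Bernstein's theorem by trapping each nonzero mixed volume
between that of the edges of a spanning tree and the volume of a full simplex;
see \cite[Lemma 3.4]{Lu} for an argument of this kind. This is the shortest
other route we know. It needs the existence and monotonicity of mixed volumes,
their extension to signed sums, and the dragon marriage theorem
\cite[Section 5]{Po} to supply the tree. The usual proof that mixed volumes
exist is already an induction over facets \cite[Section 5.1]{Sch}. Here we
apply such an induction directly to the desired formula, and all of these
ingredients become unnecessary.

Our tools are classical. Lemma \ref{lem:greedy} is Edmonds's greedy algorithm
\cite{Ed}, and the product structure of the faces in Lemma \ref{lem:pyramid} is
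well known \cite{AA,Fu}. Pyramids were used to find volumes of permutohedra in
\cite{dF} and of partial permutohedra in \cite{Be}. Taking a maximal tight set
is a standard device for submodular functions, and Larson \cite{La} uses a
related argument. What we have not seen elsewhere is the splitting of Lemma
\ref{lem:split} and its match with the pyramids at a greedy vertex.

Sections \ref{sec:indep} and \ref{sec:flag} deduce the companion results of
\cite{ABD} on independent set polytopes and truncation flag matroids. Sections
\ref{sec:sum} and \ref{sec:volume} use only elementary convexity, M\"obius
inversion, and the basic properties of matroid rank functions, for which see
\cite{Ox}.

\section{\textsf{matroid polytopes are signed sums of simplices}}\label{sec:sum}

Let $E$ be a linearly ordered set with $n\geq 1$ elements. For $x\in\R^E$ and
$S\subseteq E$ write $x(S)=\sum_{i\in S}x_i$. A function $z:2^E\to\R$ is
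\emph{supermodular} if
\[
z(S)+z(T)\leq z(S\cap T)+z(S\cup T)\qquad\text{for all }S,T\subseteq E,
\]
and \emph{submodular} if $-z$ is supermodular. Each supermodular $z$ with
$z(\emptyset)=0$ defines a \emph{generalized permutohedron}
\[
P(z)=\{x\in\R^E \,:\, x(E)=z(E),\ x(S)\geq z(S)\text{ for all }S\subseteq E\}.
\]
By M\"obius inversion there are unique real numbers $y_I$, indexed by the
nonempty sets $I\subseteq E$, such that
\begin{equation}\label{eq:y}
z(S)=\sum_{I\subseteq S}y_I\ \text{ for all }S\subseteq E;\qquad
\text{namely,}\quad y_I=\sum_{X\subseteq I}(-1)^{|X|}z(I-X).
\end{equation}
We call them the \emph{coefficients} of $z$. They may be negative. From now on
the letter $I$ always denotes a nonempty set.

\begin{lemma}\label{lem:greedy}
The \emph{greedy vertex} $p=\sum_I y_I\,e_{\min I}$ lies in $P(z)$. It
minimizes over $P(z)$ every linear function $w\cdot x$ whose coefficients $w_i$
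weakly increase with $i$.
\end{lemma}

\begin{proof}
Say $E=\{1,\dots,n\}$, and let $E_i=\{j\in E: j\geq i\}$. Since $\min I\in E_i$
if and only if $I\subseteq E_i$, we have $p(E_i)=z(E_i)$. For $i\in S$,
supermodularity applied to $S\cap E_i$ and $E_{i+1}$ gives
\[
p_i=z(E_i)-z(E_{i+1})\geq z(S\cap E_i)-z(S\cap E_{i+1}).
\]
Summing over $i\in S$ gives $p(S)\geq z(S)$, so $p\in P(z)$. Finally,
$w\cdot x=w_1x(E)+\sum_{i\geq2}(w_i-w_{i-1})\,x(E_i)$, and $p$ minimizes each
term.
\end{proof}

Let $\Delta_I=\conv\{e_i:i\in I\}$. As in \cite{ABD}, an identity involving a
\emph{signed Minkowski sum} stands for the identity of ordinary Minkowski sums
obtained by moving the negative terms to the other side.

\begin{prop}\label{prop:sum}
We have $P(z)=\sum_I y_I\Delta_I$.
\end{prop}

\begin{proof}
Given $w\in\R^E$, reorder $E$ so that $w$ is weakly increasing. By Lemma
\ref{lem:greedy},
\begin{equation}\label{eq:min}
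\min_{x\in P(z)}w\cdot x=\sum_I y_I\,w_{\min I}
=\sum_I y_I\min_{x\in\Delta_I}w\cdot x.
\end{equation}
The minima of linear functions add under Minkowski sums, and they determine a
polytope.
\end{proof}

Now let $M$ be a matroid on $E$ with rank function $r$, and let $P_M$ be the
convex hull of the indicator vectors of its bases. The \emph{signed beta
invariant} of $M$ is
\[
\bbeta(M)=-\sum_{X\subseteq E}(-1)^{|X|}r(X)=(-1)^{r(E)+1}\beta(M),
\]
where $\beta$ is Crapo's invariant \cite{Cr}. It vanishes for the empty matroid.

\begin{theorem}[\cite{ABD}]\label{th:sum}
Let $z_M(S)=r(E)-r(E-S)$. Then $P_M=P(z_M)$, and the coefficient of $z_M$ at
$E-A$ is $\bbeta(M/A)$. Consequently
\[
P_M=\sum_{A\subsetneq E}\bbeta(M/A)\,\Delta_{E-A}.
\]
\end{theorem}

\begin{proof}
The function $z_M$ is supermodular because $r$ is submodular. Every basis has
at least $z_M(S)$ elements in $S$, so $P_M\subseteq P(z_M)$. For any ordering
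of $E$, the greedy vertex has coordinates
$p_i=r(\{j: j\leq i\})-r(\{j:j<i\})$, so it is the indicator vector of a basis.
Thus every linear function attains its minimum over $P(z_M)$ at a point of
$P_M$, and the two polytopes are equal.

For $I=E-A\neq\emptyset$, formula \eqref{eq:y} gives
\[
y_I=\sum_{X\subseteq I}(-1)^{|X|}\bigl(r(E)-r(A\cup X)\bigr)
=-\sum_{X\subseteq I}(-1)^{|X|}\bigl(r(A\cup X)-r(A)\bigr)=\bbeta(M/A),
\]
since constants contribute nothing to the alternating sum. Now apply
Proposition \ref{prop:sum}.
\end{proof}

\section{\textsf{the volume of a matroid polytope}}\label{sec:volume}

We measure $(n-1)$-dimensional volume in a hyperplane $x(E)=\text{constant}$ by
forgetting one coordinate; it does not matter which. Thus $\Delta_E$ has volume
$1/(n-1)!$, as in \cite{ABD}. When $n=1$, a point has volume $1$.

For $\emptyset\neq S\subsetneq E$, define supermodular functions $z|S$ on the
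subsets of $S$ and $z/S$ on the subsets of $E-S$ by
\[
(z|S)(T)=z(T),\qquad (z/S)(U)=z(S\cup U)-z(S).
\]
The only geometry we need is the formula for the volume of a pyramid.

\begin{lemma}\label{lem:pyramid}
If $n\geq2$ and $p\in P(z)$, then
\[
(n-1)\vol P(z)=\sum_{\emptyset\neq S\subsetneq E}
\bigl(p(S)-z(S)\bigr)\vol P(z|S)\,\vol P(z/S).
\]
\end{lemma}

\begin{proof}
The face $F_S$ of $P(z)$ on which $x(S)=z(S)$ equals $P(z|S)\times P(z/S)$.
Indeed, this product is defined by $x(S)=z(S)$, $x(E)=z(E)$, and the
inequalities $x(T)\geq z(T)$ with $T\subseteq S$ or $T\supseteq S$. These imply
all the other inequalities:
\[
x(T)=x(T\cap S)+x(T\cup S)-x(S)\geq z(T\cap S)+z(T\cup S)-z(S)\geq z(T).
\]
Pick $a\in S$ and $b\in E-S$, forget $x_b$, and replace the coordinate $x_a$ by
$x(S)$. This preserves volume. In the new coordinates, the pyramid with apex
$p$ over $F_S$ has height $p(S)-z(S)$ and a base of volume
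$\vol P(z|S)\vol P(z/S)$. So the term indexed by $S$ is $n-1$ times the volume
of this pyramid.

If $\dim P(z)<n-1$, then $P(z)$ and all the pyramids inside it have volume $0$.
Otherwise, the pyramids over the facets dissect $P(z)$. Each facet is $F_S$ for
exactly one $S$, because different sets $S$ define different half-spaces of the
hyperplane $x(E)=z(E)$. The remaining faces $F_S$ contribute $0$.
\end{proof}

We now turn to the tuples that index the volume formula.

\begin{deff}
A \emph{tree} on $E$ is an ordered tuple $(I_1,\dots,I_{n-1})$ of nonempty
subsets of $E$, with repetitions allowed, such that each nonempty
$T\subseteq E$ contains at most $|T|-1$ of them. Equivalently, any $k\geq1$ of
them have a union with more than $k$ elements.
\end{deff}

This is Postnikov's \emph{dragon marriage condition} \cite{Po}; it also
describes independence in Lorea's hypergraphic matroids \cite{Lo}. For sets of
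size two, it says that they are the edges of a spanning tree. When $n=1$, the
only tree is the empty tuple.

Let $n\geq2$, and let $(I_1,\dots,I_{n-1})$ be any tuple of nonempty subsets of
$E$. Say that a set $S\subseteq E$ \emph{splits} the tuple if:
\begin{enumerate}
\item[(a)] $S$ contains $\min I_{n-1}$ but not all of $I_{n-1}$;
\item[(b)] the sets among $I_1,\dots,I_{n-2}$ that lie in $S$ form a tree on $S$;
\item[(c)] the other sets among $I_1,\dots,I_{n-2}$, with $S$ removed from each,
form a tree on $E-S$.
\end{enumerate}
For a spanning tree of a graph, $S$ is the component containing the smaller
endpoint of the last edge, once that edge is deleted.

\begin{lemma}\label{lem:split}
A tree is split by exactly one set. A tuple that is not a tree is split by none.
\end{lemma}

\begin{proof}
Let $v=\min I_{n-1}$, and for $T\subseteq E$ let
\[
d(T)=|T|-1-\#\{k\leq n-2 \,:\, I_k\subseteq T\}.
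\]
We have $d(\emptyset)=-1$. Also $d$ is submodular, since the indicator of the
condition $I_k\subseteq T$ is a supermodular function of $T$. By definition,
the tuple is a tree if and only if
\begin{equation}\label{eq:tree}
d(T)\geq0\text{ for }T\neq\emptyset,\qquad d(T)\geq1\text{ for }T\supseteq I_{n-1}.
\end{equation}
For $\emptyset\neq S\subsetneq E$, conditions (b) and (c) together are
equivalent to
\begin{equation}\label{eq:split}
d(S)=0,\qquad d(T)\geq0\text{ for }\emptyset\neq T\subseteq S,\qquad
d(T)\geq1\text{ for }T\supsetneq S.
\end{equation}
Indeed, the first two conditions restate (b). When they hold, there are
$|E-S|-1$ sets in (c), and a nonempty $U\subseteq E-S$ contains exactly
$|U|-d(S\cup U)$ of them. So the third condition restates (c).

Suppose the tuple is a tree. Then $d(\{v\})=0$, so we may choose a maximal set
$S$ with $v\in S$ and $d(S)=0$. Now \eqref{eq:tree} gives (a), and
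\eqref{eq:tree} and maximality give \eqref{eq:split}. Hence $S$ splits the tuple.

Conversely, suppose $S$ splits the tuple. For $T\not\subseteq S$, submodularity
and \eqref{eq:split} give
\[
d(T)=d(T)+d(S)\geq d(T\cap S)+d(T\cup S)\geq d(T\cap S)+1.
\]
The right side is $0$ if $T$ misses $S$, and at least $1$ otherwise. Therefore
$d(T)\geq0$ for every $T\neq\emptyset$, and
\[
d(T)\geq1\quad\text{whenever } v\in T\not\subseteq S.
\]
By (a) this includes all $T\supseteq I_{n-1}$, so the tuple is a tree. It also
shows that any splitting set $S'$, which has $v\in S'$ and $d(S')=0$, is
contained in $S$. By symmetry $S'=S$.
\end{proof}

Give the tuple $(I_1,\dots,I_{n-1})$ the \emph{weight}
$y_{I_1}\cdots y_{I_{n-1}}$, and let $W(z)$ be the total weight of the trees on
$E$. The next statement is due to Postnikov \cite{Po} for nonnegative
coefficients, and to Ardila, Benedetti, and Doker \cite{ABD} in general.

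\begin{prop}\label{prop:volume}
For every supermodular $z$ with $z(\emptyset)=0$, we have
$(n-1)!\,\vol P(z)=W(z)$.
\end{prop}

\begin{proof}
We use induction on $n$. For $n=1$ both sides are $1$. Let $n\geq2$, let $p$ be
the greedy vertex, and fix $\emptyset\neq S\subsetneq E$. We compute the total
weight of the tuples split by $S$, one condition at a time.
\begin{enumerate}
\item[(a)] The choices of $I_{n-1}$ contribute
\[
\sum_{I:\ \min I\in S}y_I-\sum_{I\subseteq S}y_I=p(S)-z(S).
\]
\item[(b)] The coefficients of $z|S$ are the $y_I$ with $I\subseteq S$. So the
sets lying in $S$ contribute $W(z|S)$.
\item[(c)] Since $(z/S)(U)$ is the sum of the $y_I$ with
$\emptyset\neq I-S\subseteq U$, the coefficient of $z/S$ at $K$ is
$\sum_{I:\,I-S=K}y_I$. So the remaining sets contribute $W(z/S)$.
\end{enumerate}
The sets in (b) and (c) can be interleaved in $\binom{n-2}{|S|-1}$ ways. Summing
over $S$, we obtain
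\begin{align*}
W(z)&=\sum_{\emptyset\neq S\subsetneq E}\binom{n-2}{|S|-1}
\bigl(p(S)-z(S)\bigr)\,W(z|S)\,W(z/S)\\
&=(n-2)!\sum_{\emptyset\neq S\subsetneq E}
\bigl(p(S)-z(S)\bigr)\vol P(z|S)\,\vol P(z/S)\\
&=(n-1)!\,\vol P(z),
\end{align*}
by Lemma \ref{lem:split}, the induction hypothesis, and Lemma
\ref{lem:pyramid}, respectively.
\end{proof}

\begin{theorem}[\cite{ABD}]\label{th:volume}
For a matroid $M$ on a set $E$ of $n\geq1$ elements,
\[
\vol P_M=\frac1{(n-1)!}\sum_{(J_1,\dots,J_{n-1})}
\bbeta(M/J_1)\cdots\bbeta(M/J_{n-1}),
\]
where the sum runs over the tuples of subsets of $E$ such that
$|J_{i_1}\cap\dots\cap J_{i_k}|<n-k$ whenever $k\geq 1$ and $i_1,\dots,i_k$ are
distinct.
\end{theorem}

\begin{proof}
The condition says that $(E-J_1,\dots,E-J_{n-1})$ is a tree. Apply Proposition
\ref{prop:volume} to $z_M$, whose polytope and coefficients are given by
Theorem \ref{th:sum}.
\end{proof}

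\begin{exa}
Take the matroid of \cite{ABD} with bases $12,13,14,23,24$. Its nonzero
coefficients are $y_{12}=y_{134}=y_{234}=1$ and $y_{1234}=-1$. The greedy vertex
is $e_1+e_2$, and the only facet missing it is the square $F_S$ with
$S=\{1,2\}$. In a tree of nonzero weight split by $S$, one of $I_1,I_2$ is $12$,
while the other one and $I_3$ range freely over $134,234,1234$. These trees have
total weight $2(1+1-1)^2=2$, so $\vol P_M=2/3!=1/3$.
\end{exa}

We close the section with two comments on the proof.

\begin{itemize}
\item Negative coefficients need no separate treatment. The trees split by $S$
have total weight $(n-1)!$ times the volume of the pyramid over $F_S$, whatever
the signs of their individual weights. In particular, the volume formula does
not depend on the Minkowski decomposition of Proposition \ref{prop:sum}.

\item The theorem is stated in \cite{ABD} for connected matroids. We did not use
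that hypothesis. If $M$ is disconnected, then $\dim P_M<n-1$ and both sides
vanish.
\end{itemize}

\section{\textsf{independent set polytopes}}\label{sec:indep}

Let $I_M$ be the convex hull of the indicator vectors of the independent sets
of $M$. Edmonds \cite{Ed} showed that
\[
I_M=\{x\in\R^E \,:\, x\geq0,\ x(A)\leq r(A)\text{ for all }A\subseteq E\}.
\]
Adding a slack coordinate turns this polytope into a generalized
permutohedron. Write $D_I=\conv(\{0\}\cup\{e_i:i\in I\})$.

\begin{theorem}[\cite{ABD}]
We have $I_M=\sum_{A\subsetneq E}\bbeta(M/A)\,D_{E-A}$ and
\[
\vol I_M=\frac1{n!}\sum_{(J_1,\dots,J_n)}\bbeta(M/J_1)\cdots\bbeta(M/J_n),
\]
where the volume is $n$-dimensional, and the sum runs over the tuples of
subsets of $E$ such that $|J_{i_1}\cap\dots\cap J_{i_k}|\leq n-k$ whenever
$k\geq1$ and $i_1,\dots,i_k$ are distinct.
\end{theorem}

\begin{proof}
Add a new element $*$ to $E$, and set $z(S)=0$ and $z(S\cup *)=z_M(S)$ for
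$S\subseteq E$. This function is supermodular, because $z_M$ is supermodular
and weakly increasing. Its coefficient at $I\cup *$ is $\bbeta(M/(E-I))$ for
$\emptyset\neq I\subseteq E$, and its other coefficients are $0$.

Forgetting the coordinate $x_*=r(E)-x(E)$ turns the inequalities of $P(z)$ into
$x(S)\geq0$ and $x(E-S)\leq r(E-S)$. So it maps $P(z)$ onto $I_M$, preserving
volume, and it maps $\Delta_{I\cup *}$ onto $D_I$. Finally,
$(I_1\cup *,\dots,I_n\cup *)$ is a tree if and only if any $k$ of the sets
$I_j$ have a union with at least $k$ elements. Propositions \ref{prop:sum} and
\ref{prop:volume} give the two formulas.
\end{proof}

\section{\textsf{truncation flag matroids}}\label{sec:flag}

Let $M_i$ be the \emph{truncation} of $M$ with rank function $\min(i,r(\cdot))$.
The polytope of the \emph{truncation flag matroid} $\F(M)$ is the Minkowski sum
$P_{\F(M)}=P_{M_1}+\dots+P_{M_{r(E)}}$; see \cite[Corollary 1.13.5]{BGW}. The
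role of $\bbeta$ is now played by the \emph{signed gamma invariant} of
\cite{ABD}, which can be written as
\[
\ggamma(M)=\sum_{X\subseteq E}(-1)^{|X|}\binom{r(E)-r(X)+1}{2}.
\]

\begin{theorem}[\cite{ABD}]
We have $P_{\F(M)}=\sum_{A\subsetneq E}\ggamma(M/A)\,\Delta_{E-A}$ and
\[
\vol P_{\F(M)}=\frac1{(n-1)!}\sum_{(J_1,\dots,J_{n-1})}
\ggamma(M/J_1)\cdots\ggamma(M/J_{n-1}),
\]
with the same range of summation as in Theorem \ref{th:volume}.
\end{theorem}

\begin{proof}
By \eqref{eq:min}, the minimum of a linear function on $P(z)$ depends linearly
on $z$. Hence $P_{\F(M)}=P(z)$ for
\[
z(S)=\sum_{i=1}^{r(E)}z_{M_i}(S)=\binom{r(E)-r(E-S)+1}{2}.
\]
By \eqref{eq:y}, the coefficient of $z$ at $E-A$ is
\[
\sum_{X\subseteq E-A}(-1)^{|X|}\binom{r(E)-r(A\cup X)+1}{2}=\ggamma(M/A).
\]
Apply Propositions \ref{prop:sum} and \ref{prop:volume} once more.
\end{proof}

\end{document}
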